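\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.2in,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Pleijel's nodal domain theorem uniformly in the Robin parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Pleijel theorem for the Robin Laplacian in which the parameter may tend to $-\infty$ together with the index. On a smooth domain in $\R^d$, $d\ge3$, the $k$th eigenfunction with parameter $h+\sigma$ has at most $\Theta k+C(1+|\sigma|)^{(d-2)/4}$ nodal domains, where $\Theta$ is smaller than Pleijel's constant in dimension $d-1$. For generic smooth $h$ the last term can be replaced by a constant, so the bound is uniform over all real $\sigma$. The example of a solid torus shows that this term cannot be dropped in general, and its exponent is optimal for $d=3,4$. We also obtain uniform bounds for bounded $h$ on $C^{1,1}$ and Lipschitz domains.
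\end{abstract}
\maketitle

\section{Introduction}

Fix a bounded connected open set $\Omega\subset\R^d$, $d\ge2$, with Lipschitz boundary $\Gamma$, and a real function $h\in L^\infty(\Gamma)$. The Robin Laplacian $\Delta_\Omega^{R,h}$ is the operator of the problem
\[
\begin{cases}\Delta u=\mu u&\text{in }\Omega,\\ \partial_\nu u+hu=0&\text{on }\Gamma,\end{cases}
\]
with $\Delta$ the positive Laplacian and $\nu$ the outward normal. Its form is $q_h(u)=\int_\Omega|\nabla u|^2+\int_\Gamma hu^2$ on $H^1(\Omega)$. Write $\mu_1(h)\le\mu_2(h)\le\cdots$ for the eigenvalues, and $N_k(h)$ for the largest number of nodal domains of a real eigenfunction belonging to $\mu_k(h)$. Courant's theorem gives $N_k(h)\le k$, and $\mu_k(h)$ is called \emph{Courant-sharp} when equality holds.

For the Dirichlet problem, Pleijel \cite{Pl}, Peetre \cite{Pe} and B\'erard and Meyer \cite{BM} proved that
\[
\limsup_{k\to\infty}\frac{N_k}k\le\gamma(d):=\frac{(2\pi)^d}{\omega_d^2\,j_{(d-2)/2}^d}<1,
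\]
where $\omega_d$ is the volume of the unit ball and $j_\ell$ is the first positive zero of $J_\ell$. Bourgain \cite{Bo}, Steinerberger \cite{St} and Donnelly \cite{Do} lowered the constant to $\gamma(d)-\epsilon(d)$. The Neumann problem was treated by Polterovich \cite{Po}, and non-negative $h$ on $C^{1,1}$ domains by L\'ena \cite{Le}. Hassannezhad and Sher \cite{HS} obtained the bound $\gamma(d)-\epsilon(d)$ on $C^{1,1}$ domains for $h$ of arbitrary sign. Gittins, Hassannezhad, L\'ena and Sher \cite{GHLS} extended it to Lipschitz domains, using work of De Ponti, Farinelli and Violo \cite{DFV}.

In these theorems $h$ is fixed while $k\to\infty$. The proofs in \cite{HS,GHLS} treat the boundary term as a perturbation, which requires the negative part of $h$ to be $o(\sqrt{\mu_k})$, hence $o(k^{1/d})$. Accordingly, the bound of \cite{GHLS} on the number of Courant-sharp eigenvalues grows with the negative part of $h$. Bounds independent of the parameter were found by Gittins and L\'ena \cite{GL} for $h\ge0$, and by Gittins and Helffer \cite{GH} for negative constants on the square.

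This paper has two aims. The first is to prove Pleijel's theorem for the whole family $h+\sigma$, $\sigma\in\R$, at once. The second is to show by examples how far such uniformity can go.

Our constants come from spectral minimal partitions, in the sense of Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT}. Put $c_d=\omega_d/(2\pi)^d$. Let $P(d)$ be the least number such that, for every $\lambda>0$, the unit cube of $\R^d$ contains at most $P(d)c_d\lambda^{d/2}$ disjoint open sets with first Dirichlet eigenvalue below $\lambda$. Then $P(d)<\gamma(d)$ by Lemma \ref{lem:P} below. Since $\gamma$ is decreasing \cite{HP}, for $d\ge3$ we have
\[
\Pi(d):=\max\{P(d-1),P(d)\}<\gamma(d-1)<1.
\]
Squares give $P(2)\ge2/\pi>\gamma(3)=9/(2\pi^2)$, so $\Pi(3)=P(2)$. A recent preprint of Zhang \cite{Zh} shows that $P(2)$ is the hexagonal value, about $0.676$; our proofs do not use this. Let $K$ be the sum of the principal curvatures of $\Gamma$, positive for a ball, and let $x_\pm=\max\{\pm x,0\}$. Here is the main result.

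\begin{theorem}\label{thm:main}
Let $\eta>0$. In each of the cases below there is $C=C(\Omega,h,\eta)$ such that
\begin{equation}\label{eq:main}
N_k(h+\sigma)\le(\Theta+\eta)\,k+C(1+\sigma_-)^p\qquad\text{for all }k\ge1\text{ and all }\sigma\in\R.
\end{equation}
\begin{itemize}
\item[(a)] If $d\ge2$ and $\Gamma$ is Lipschitz, then $\Theta=P(d)$ and $p=d-1$.
\item[(b)] If $d\ge3$ and $\Gamma$ is $C^{1,1}$, then $\Theta=\Pi(d)$ and $p=(d-1)/2$.
\item[(c)] If $d\ge3$ and $\Gamma$ and $h$ are smooth, then $\Theta=\Pi(d)$ and $p=(d-2)/4$.
\item[(d)] Suppose, in addition to the hypotheses of \textup{(c)}, that $K-2h$ is constant, or that its Hessian is non-degenerate at each of its global maxima. Then $\Theta=\Pi(d)$ and $p=0$, that is,
\[
\limsup_{k\to\infty}\ \sup_{\sigma\in\R}\frac{N_k(h+\sigma)}k\le\Pi(d)<\gamma(d-1).
\]
\end{itemize}
In \textup{(a)} and \textup{(b)}, $C$ depends on $h$ only through $\|h\|_\infty$.
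\end{theorem}

\begin{remark}
Part (a) with $\sigma=0$ contains the improved Pleijel theorems of \cite{HS,GHLS}, with $\epsilon(d)=\gamma(d)-P(d)$. The main content lies in (b)--(d). These reach far into the range where the boundary term dominates and $\mu_k$ is negative. In every case the number of Courant-sharp eigenvalues is $O((1+\sigma_-)^p)$. Morse functions are open and dense, so on any smooth domain (d) applies to an open dense set of smooth $h$.
\end{remark}

For $\sigma\to-\infty$ the low spectrum is governed by a Schr\"odinger operator on $\Gamma$ whose potential is the curvature. This was shown by Helffer and Kachmar \cite{HK} and by Pankrashkin and Popoff \cite{PP}, and the corresponding Weyl laws are due to Kachmar, Keraval and Raymond \cite{KKR}. The new point here is that this reduction can be carried out for nodal domains, without loss in the constant. We then need Pleijel's theorem for the operator on $\Gamma$. For a fixed Schr\"odinger operator such theorems are known, see Charron and L\'ena \cite{CL}. We need one that is uniform in both the energy and the coupling.

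The second part of the paper shows that the hypothesis in (d) cannot be removed. For $l\in\{2,3\}$ and $d>l$, consider the solid torus
\[
\Omega_{l,d}=\{(x,y)\in\R^l\times\R^{d-l}:(|x|-2)^2+|y|^2<1\}.
\]

\begin{theorem}\label{thm:torus}
There are $c,C>0$, depending only on $d$, such that for every constant $\sigma\le-C$:
\begin{itemize}
\item[(i)] on $\Omega_{2,d}$ we have $N_k(\sigma)=k$ for all even $k\le c|\sigma|^{1/4}$;
\item[(ii)] on $\Omega_{3,d}$ we have $N_k(\sigma)\ge k/2$ for all $k=m^2+1\le c|\sigma|^{1/2}$, $m\in\mathbb N$.
\end{itemize}
\end{theorem}

In $\R^3$ the range is therefore determined exactly. Pleijel's theorem holds uniformly for $\sigma_-=o(k^4)$ on every smooth domain, and on the solid torus it fails for $\sigma_-=Ck^4$. As $\Pi(4)<\gamma(3)<1/2$, the exponent in (c) is also optimal for $d=4$. Section \ref{sec:ex} further shows that (b)--(d) have no analogue for the disk, that the constant $\gamma(3)$ cannot be kept in (d) when $d=3$, and that on a flat cylinder the exponent in (b) is optimal in every dimension.

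We do not know whether $\Pi(d)$ is the best constant, or whether the exponent in (c) is optimal for $d\ge5$. Theorem \ref{thm:torus}(i) also suggests the following.

\begin{question}
For $d\ge4$ and smooth $\Gamma$ and $h$, does \eqref{eq:main} hold with $p=1/4$ and some $\Theta<1$?
\end{question}

\section{Proof of Theorem \ref{thm:main}}

We bound $N_k$ by the number of disjointly supported functions on which a quadratic form is negative. Unlike the nodal count, this number obeys Neumann bracketing. We first estimate it for moderate parameters, by separating bulk from boundary as in \cite{Le,HS}. We then state two propositions for large parameters and deduce the theorem. Their proofs occupy the two subsections. Throughout, $n=d-1$, and $c,C$ are positive constants that may change from line to line.

For a quadratic form $q$ on a Sobolev space, let $\cI(q)$ be the maximal dimension of a subspace on which $q$ is negative definite. Let $\cP(q)$ be the maximal number of functions $f_j\ge0$ with $q(f_j)<0$ and $f_if_j=0$ a.e.\ for $i\ne j$. The symbol $\#$ stands for either $\cP$ or $\cI$. If each $T_i$ is a restriction to a subdomain or a multiplication by a non-negative function, then
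\begin{equation}\label{eq:sub}
q(f)\ge\sum_iq_i(T_if)\ \text{ for all }f\qquad\Longrightarrow\qquad\#(q)\le\sum_i\#(q_i).
\end{equation}
For the form $\int_U(|\nabla f|^2-Vf^2)$ we write $\#^N_U(V)$ on $H^1(U)$ and $\#_U^D(V)$ on $H^1_0(U)$, omitting the superscript if $U$ is a closed manifold. We set $W_U(V)=c_m\int_UV_+^{m/2}$, where $m=\dim U$. For constant $V$, a bi-Lipschitz map that distorts the metric by a factor close to $1$ affects these counts no more than multiplying $V$ by a factor close to $1$. For bounded open $U\subset\R^m$, Weyl's law gives
\begin{equation}\label{eq:weyl}
\cI_U^D(\lambda)\ge(1-\eta)W_U(\lambda)-C_\eta\qquad(\lambda\in\R).
\end{equation}

Let $u$ be an eigenfunction for $\mu_k=\mu_k(h)$ and $D$ a nodal domain. Then $u_D=u1_D$ is locally Lipschitz in $\Omega$ with gradient $1_D\nabla u$, so $u_D\in H^1(\Omega)$. The identity $uu_D=u_D^2$ passes to traces. Hence $q_h(u_D)=q_h(u,u_D)=\mu_k\|u_D\|_2^2$. Writing $q_h-\lambda$ for the form $q_h-\lambda\|\cdot\|_2^2$, we get
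\begin{equation}\label{eq:basic}
N_k(h)\le\cP(q_h-\mu_k-1),\qquad k>\cI(q_h-\mu_k)\ge\cI^D_\Omega(\mu_k).
\end{equation}

\begin{lemma}\label{lem:P}
Let $d\ge2$. If $U\subset\R^d$ is bounded and open with $|\partial U|=0$, then $\cP^D_U(\lambda)\sim P(d)W_U(\lambda)$ as $\lambda\to\infty$. Moreover $P(d)<\gamma(d)$.
\end{lemma}

\begin{proof}
Given functions $f_j$ as in the definition of $\cP_U^D(\lambda)$, approximate them in $H^1$ by non-negative $g_j\in C_c^\infty(U)$. The continuous functions $(g_j-\sum_{i\ne j}g_i)_+$ approximate $f_j$ and are positive on disjoint open sets. So $\cP_U^D(\lambda)$ is the maximal number of disjoint open subsets of $U$ with first Dirichlet eigenvalue below $\lambda$. By scaling, $\cP_Q^D\le P(d)W_Q$ for every cube $Q$, and the Faber--Krahn inequality gives $P(d)\le\gamma(d)$.

Choose $\lambda_0$ for which the unit cube nearly attains $P(d)$, and fill $U$ with cubes of side $(\lambda_0/\lambda)^{1/2}$. This gives $\liminf\cP_U^D/W_U\ge P(d)$. For the upper bound, take a cube $Q\supset\overline U$, apply the lower bound to $Q\setminus\overline U$, and use $\cP_U^D+\cP^D_{Q\setminus\overline U}\le P(d)W_Q$.

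The strict inequality is the argument of \cite{Bo,St,Do}. Suppose that $P(d)=\gamma(d)$, and let $\B$ be the unit ball. A cube of side $L\to\infty$ then contains $(1-o(1))L^d/|\B|$ disjoint open sets $D_j$ with $\lambda_1^D(D_j)<\lambda_1^D(\B)$. Each has volume at least $|\B|$, so all but $o(L^d)$ of them have volume $|\B|+o(1)$. By the quantitative Faber--Krahn inequality \cite{BDV}, each of these differs from a unit ball by a set of measure $o(1)$. Shrinking those balls by a factor $1-o(1)$ makes them disjoint. We obtain packings by congruent balls with density tending to $1$, which is impossible for $d\ge2$ \cite{Ro}.
\end{proof}

\begin{proposition}\label{prop:bulk}
Let $\Omega\subset\R^d$, $d\ge2$, be Lipschitz and let $\eta>0$. There is $C$ such that, whenever $H\ge0$, $h\ge-H$ and $\lambda\in\R$,
\[
\cP(q_h-\lambda)\le(P(d)+\eta)W_\Omega(\lambda)+C(1+H)^{d-1}.
\]
\end{proposition}

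\begin{proof}
For $g\in H^1(\Omega)$ let $E=\{g|_\Gamma\ne0\}$. We have
\begin{equation}\label{eq:fk}
\int_\Omega g^2\le C|\{g\ne0\}|^{2/d}\|g\|_{H^1}^2,\qquad\int_\Gamma g^2\le C|E|^{1/n}\|g\|_{H^1}^2.
\end{equation}
The first inequality follows from the embedding $W^{1,2d/(d+2)}\subset L^2$ and H\"older's inequality. Unless $|E|$ is small, the second is the trace inequality. If $|E|$ is small, then for every $x\in E$ the points of $\Gamma\setminus E$ within distance $C|E|^{1/n}$ of $x$ have measure at least $|E|$. The $H^{1/2}$ trace inequality then gives
\[
C\|g\|_{H^1}^2\ge\iint_{\Gamma\times\Gamma}\frac{|g(x)-g(y)|^2}{|x-y|^{n+1}}\ge c|E|^{-1/n}\int_\Gamma g^2.
\]

Take smooth $\chi_0,\chi_1\ge0$ with $\chi_0^2+\chi_1^2=1$ and $\chi_0\in C_c^\infty(\Omega)$, such that $S=\{\chi_1\ne0\}\cap\Omega$ has small measure. Put $\Lambda=\lambda_++1+\sup(|\nabla\chi_0|^2+|\nabla\chi_1|^2)$. For $f\in H^1(\Omega)$, $f_0=\chi_0f$ and $g=\chi_1f$, the IMS localisation formula gives
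\[
(q_h-\lambda)(f)\ge\Big[\|\nabla f_0\|_2^2-\Lambda\|f_0\|_2^2\Big]+\Big[\tfrac12\|g\|_{H^1}^2-\Lambda\|g\|_2^2\Big]+\Big[\tfrac12\|g\|_{H^1}^2-H\int_\Gamma g^2\Big].
\]
Consider a disjointly supported family; its traces are disjointly supported too. By \eqref{eq:fk}, the second bracket is negative for at most $C|S|\Lambda^{d/2}$ members and the third for at most $CH^n$, with $C$ depending only on $\Omega$. The first is negative for at most $\cP_\Omega^D(\Lambda)$ members. Choose $|S|$ small and apply Lemma \ref{lem:P}.
\end{proof}

The next proposition transfers the problem to the boundary.

\begin{proposition}\label{prop:red}
Let $d\ge2$ and $0<\theta<1$. Consider either of two cases:
\begin{itemize}
\item[(S)] $\Gamma$ and $h$ are smooth, $b=K-2h$ and $A=C$;
\item[(R)] $\Gamma$ is $C^{1,1}$, $h\in L^\infty(\Gamma)$, $b=0$ and $A=C\alpha$.
\end{itemize}
For a suitable $C$, all $\alpha\ge C$ and all $\mu\le\alpha^{2-1/d}$, the form $q=q_{h-\alpha}-\mu$ and the potential $V=\mu+\alpha^2+\alpha b$ satisfy
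\begin{align}
\#(q)&\le\#_\Gamma\big(\theta^{-1}(V+A)\big)+\#^N_\Omega\big(\theta^{-1}(\mu+C)\big),\label{eq:up}\\
\cI(q)&\ge\cI_\Gamma\big(\theta(V-A)\big)+\cI^D_\Omega(\theta\mu).\label{eq:low}
\end{align}
In case \textup{(R)}, $C$ depends on $h$ only through $\|h\|_\infty$.
\end{proposition}

The last ingredient is a pair of estimates on $\Gamma$ that hold at all energies.

\begin{proposition}\label{prop:sch}
Let $\Gamma$ be a closed smooth Riemannian manifold of dimension $n\ge2$, and let $b\in C^\infty(\Gamma)$, $A\ge0$ and $\eta>0$. There is $C$ such that, for all $E\in\R$ and $\beta\ge C$, the potential $V=E+\beta b$ satisfies
\[
\cP_\Gamma(V+A)\le(P(n)+\eta)W_\Gamma(V)+CR,\qquad\cI_\Gamma(V-A)\ge(1-\eta)W_\Gamma(V)-CR,
\]
with $R=\beta^{(n-1)/4}$. If $b$ is constant, or all its global maxima are non-degenerate, the same holds with $R=1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
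Write $\mu=\mu_k(h+\sigma)$. It suffices to prove \eqref{eq:main} with a fixed multiple of $\eta$ in place of $\eta$. Part (a) follows from \eqref{eq:weyl}, \eqref{eq:basic} and Proposition \ref{prop:bulk} with $H=\|h\|_\infty+\sigma_-$.

For the other parts put $\alpha=-\sigma$. Since $P(d)\le\Pi(d)$, part (a) allows us to assume that $\alpha$ is large. If $\mu+1>\alpha^{2-1/d}$, then \eqref{eq:weyl} and \eqref{eq:basic} give $k\ge c\alpha^{d-1/2}$. The error $C(1+\alpha)^{d-1}$ in (a) is then at most $\eta k$, and we are done.

Otherwise, apply \eqref{eq:up} at $\mu+1$ and \eqref{eq:low} at $\mu$, with $\theta$ close to $1$. We estimate the terms on $\Omega$ by Proposition \ref{prop:bulk} with $h=0$ and by \eqref{eq:weyl}. In cases (c) and (d) we estimate the terms on $\Gamma$ by Proposition \ref{prop:sch}, with $\beta=\theta^{\mp1}\alpha$. By \eqref{eq:basic}, this gives
\begin{equation}\label{eq:two}
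\begin{aligned}
N_k(h+\sigma)&\le(P(n)+\eta)W_\Gamma(V)+(P(d)+\eta)W_\Omega(\mu)+C\alpha^p,\\
k&\ge(1-\eta)\big(W_\Gamma(V)+W_\Omega(\mu)\big)-C\alpha^p.
\end{aligned}
\end{equation}
In case (b) the potentials $V\pm A$ are constant. Also, $\Gamma$ is bi-Lipschitz to a smooth hypersurface, with distortion as close to $1$ as we wish. So Proposition \ref{prop:sch} with $b=0$ applies to $V\pm A$. Since $|W_\Gamma(V\pm A)-W_\Gamma(V)|\le\eta W_\Gamma(V)+C\alpha^{n/2}$, we again obtain \eqref{eq:two}. Combining the two lines of \eqref{eq:two} proves the theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:red}}

Projection onto the transversal ground state, as in \cite{PP}, does not preserve disjointness of supports. We restore it with the combinations $y_j-\sum_{i\ne j}y_i$ used by Conti, Terracini and Verzini \cite{CTV}. This amounts to taking the barycentre of a map into a tree; for such maps see \cite{CaL,IN}. Minimal partitions of thin cylinders were studied by a different method in \cite{HH}.

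In this subsection $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(0,T)$, and
\[
\tau_a(f)=\|f'\|^2-a|f(0)|^2\qquad\text{for }f\in H^1(0,T).
\]

\begin{lemma}\label{lem:fibre}
Let $\Gamma$ be a compact $C^{1,1}$ manifold, possibly with boundary, and let $a$ be a Lipschitz function on $\Gamma$ with $a\ge1/T$. Define $\kappa>0$ by $\kappa\tanh\kappa T=a$, and put $B=2T\sup|\nabla a|$. Let $0<\rho<1$, and suppose that $\lambda':=\lambda+B^2/(1-\rho)\le\pi^2/(4T^2)$. Then the forms
\begin{align*}
Q(w)&=\int_\Gamma\big(\rho\|\nabla_sw\|^2+\tau_{a(s)}(w)-\lambda\|w\|^2\big)\,ds&&\text{on }H^1(\Gamma\times(0,T)),\\
Q'(z)&=\int_\Gamma\big(\rho^2|\nabla z|^2-(\lambda'+\kappa^2)z^2\big)\,ds&&\text{on }H^1(\Gamma)
\end{align*}
satisfy $\#(Q)\le\#(Q')$. Moreover $0\le\kappa^2-a^2\le a^2/\sinh^2(aT)$.
\end{lemma}

\begin{proof}
The last assertion holds because $\kappa\ge a$ and $\kappa^2-a^2=a^2/\sinh^2(\kappa T)$. The lowest eigenvalue of $\tau_a$ is $-\kappa^2$, and its normalised eigenfunction $\phi>0$ is proportional to $\cosh\kappa(T-t)$. Imposing $f(0)=0$ shows that the second eigenvalue is at least $\pi^2/(4T^2)\ge\lambda'$. Hence, for complex-valued $f$,
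\begin{equation}\label{eq:gap}
\tau_a(f)-\lambda'\|f\|^2\ge-(\lambda'+\kappa^2)|\langle f,\phi\rangle|^2.
\end{equation}
The logarithmic derivative of $\cosh\kappa(T-t)$ with respect to $\kappa$ lies in $[0,T]$, so $\|\partial_\kappa\phi\|\le T$. Also $da/d\kappa\ge\tanh1>1/2$. Thus $\|\nabla_s\phi\|\le B$. For real $w$ we have $|\nabla\langle w,\phi\rangle|\le\|\nabla_sw\|+B\|w\|$, and therefore
\begin{equation}\label{eq:grad}
\rho^2|\nabla\langle w,\phi\rangle|^2\le\rho\|\nabla_sw\|^2+\frac{B^2}{1-\rho}\|w\|^2.
\end{equation}
Together, \eqref{eq:gap} and \eqref{eq:grad} give $Q(w)\ge Q'(\langle w,\phi\rangle)$. So $\cI(Q)\le\cI(Q')$.

Now let $w_1,\dots,w_N\ge0$ be disjointly supported, and put
\[
y_j=\langle w_j,\phi\rangle\ge0,\qquad z_j=\Big(y_j-\sum_{i\ne j}y_i\Big)_+.
\]
The $z_j$ lie in $H^1(\Gamma)$, and at each point at most one of them is non-zero.

\medskip\noindent\emph{Claim.} $\sum_jQ'(z_j)\le\sum_jQ(w_j)$.

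\medskip
Fix $s\in\Gamma$ outside a null set. There are complex numbers $\zeta_j$ of modulus one with $|\sum\zeta_jy_j|^2=\sum z_j^2$. Indeed, if some $y_j$ exceeds the sum of the others, take $\zeta_j=1$ and all other $\zeta_i=-1$. If not, the $y_j$ are the side lengths of a closed, possibly degenerate, plane polygon. Apply \eqref{eq:gap} to $f=\sum\zeta_jw_j(s,\cdot)$. The cross terms on the left vanish by disjointness, so
\[
\sum_j\big(\tau_a(w_j)-\lambda'\|w_j\|^2\big)\ge-(\lambda'+\kappa^2)\sum_jz_j^2.
\]
On $\{z_j>0\}$ apply \eqref{eq:grad} to $w=w_j-\sum_{i\ne j}w_i$. Since $\nabla z_i=0$ a.e.\ on $\{z_i=0\}$, we obtain, almost everywhere on $\Gamma$,
\[
\rho^2\sum_j|\nabla z_j|^2\le\sum_j\Big(\rho\|\nabla_sw_j\|^2+\frac{B^2}{1-\rho}\|w_j\|^2\Big).
\]
Combining the two inequalities and integrating proves the claim.

Suppose now that $Q(w_j)<0$ for every $j$. For $x$ in the simplex $\Sigma=\{x\in\R^N:x_j\ge0,\ \sum x_j=1\}$, let $z_j(x)$ be the functions constructed from $x_1w_1,\dots,x_Nw_N$, and put $g_j(x)=(Q'(z_j(x)))_-$. Each $g_j$ is continuous, because taking the positive part is continuous in $H^1$. It vanishes when $x_j=0$, and $\sum g_j>0$ by the claim. So $x\mapsto g(x)/\sum g_j(x)$ is a continuous map of $\Sigma$ that takes every face into itself. Such a map is onto; this is a standard form of the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}. At a preimage of the centre of $\Sigma$ we have $Q'(z_j)<0$ for every $j$. Hence $\cP(Q')\ge N$.
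\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Put $T=\alpha^{-1+1/(2d)}$. Then $T\to0$, $\mu\le T^{-2}$, and $e^{-\alpha T}$ is smaller than any power of $\alpha$. Near $\Gamma$ we use the coordinates $x=s-t\nu(s)$, which are bi-Lipschitz when $\Gamma$ is $C^{1,1}$. In them
\[
dx=J\,ds\,dt,\qquad J=1-K(s)t+O(t^2),\qquad|\nabla u|^2=u_t^2+(1+O(t))|\nabla_su|^2.
\]
Let $\Omega_T=\{\dist(\cdot,\Gamma)>T\}$. A map $(s,t)\mapsto(s,t+T\chi(t))$, with a fixed cut-off $\chi$, takes $\Omega$ onto $\Omega_T$ with distortion $1+O(T)$.

For the lower bounds, let $\varphi_a$ be $e^{-at}-e^{-aT}$ normalised in $L^2(0,T)$. For $a=\alpha+O(1)$, direct computation gives
\begin{equation}\label{eq:test}
\tau_a(\varphi_a)\le-a^2+1,\qquad\|\partial_a\varphi_a\|\le\frac C\alpha,\qquad\int_0^Tt(\varphi_a'^2+\alpha^2\varphi_a^2)\,dt\le C\alpha.
\end{equation}

\emph{Case} (S). Choose $\psi\in C^\infty(\overline\Omega)$ equal to $-\frac12\log J$ near $\Gamma$, with $\sup|\psi|$ small in terms of $\theta$. On $\Gamma$ we have $\psi=0$ and $\partial_\nu\psi=-K/2$. Integration by parts gives
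\[
q(e^\psi w)=\int_\Omega\big(|\nabla w|^2-(\mu+U)w^2\big)e^{2\psi}\,dx-\int_\Gamma aw^2\,ds,\qquad a=\alpha+\frac b2,
\]
where $U=|\nabla\psi|^2-\Delta\psi$ is bounded. In the collar $\{t<T\}$ the measure $e^{2\psi}dx$ equals $ds\,dt$.

Apply \eqref{eq:sub} to the collar and $\Omega_T$. The part on $\Omega_T$ contributes at most the last term of \eqref{eq:up}. The part on the collar is at least $Q(w)$, with $\rho=\sqrt\theta$ and $\lambda=\mu+\sup|U|$. Here $B=O(T)$, so Lemma \ref{lem:fibre} applies for large $\alpha$. Since $\lambda'+\kappa^2\le\mu+a^2+C\le V+C$, we obtain \eqref{eq:up}.

For \eqref{eq:low}, take $u=e^\psi z(s)\varphi_{a(s)}(t)$ in the collar and $u=0$ elsewhere. Because $\varphi_a$ is normalised, $\|\nabla_s(z\varphi_a)\|^2=|\nabla z|^2+z^2\|\nabla_s\varphi_a\|^2$. By \eqref{eq:test},
\[
q(u)\le\int_\Gamma\big(\theta^{-1}|\nabla z|^2-(V-C)z^2\big).
\]
These functions are $q$-orthogonal to $H_0^1(\Omega_T)$, and $\cI^D_{\Omega_T}(\mu)\ge\cI^D_\Omega(\theta\mu)$. This proves \eqref{eq:low}.

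\emph{Case} (R). We may assume $\mu\ge-2\alpha^2$. Indeed, for $\mu\le-2\alpha^2$ the right-hand sides of \eqref{eq:up} and \eqref{eq:low} vanish, and $\#(q)$ is monotone in $\mu$. Take the constant $a=\alpha+\|h\|_\infty$. Writing $f'^2+a^2f^2=(f'+af)^2-a(f^2)'$ and integrating by parts, we find
\begin{align*}
\int_0^Tt(f'^2+a^2f^2)\,dt&\le T\|f'+af\|^2-aTf(T)^2+a\|f\|^2\\
&=T\big(\tau_a(f)+a^2\|f\|^2\big)+a\|f\|^2.
\end{align*}
As $|J-1|\le Ct$ and $|\mu|\le2a^2$, it follows with $\epsilon=CT$ that
\[
\int_0^T(f'^2-\mu f^2)J\,dt-af(0)^2\ge(1-\epsilon)\big(\tau_a(f)-\lambda\|f\|^2\big),\qquad\lambda=\frac{\mu+a^2+Ca}{1-\epsilon}-a^2.
\]
So the collar part of $q$ is at least $(1-\epsilon)Q$, with $\rho=\theta^{1/4}$. Now $B=0$ and $\lambda=\mu+O(T\alpha^2)\le(1+o(1))T^{-2}$, so Lemma \ref{lem:fibre} applies. Since $\lambda+\kappa^2\le(V+C\alpha)/(1-\epsilon)$, we get \eqref{eq:up} as before. For \eqref{eq:low}, use the test functions $z(s)\varphi_a(t)$ with $a=\alpha-\|h\|_\infty$. The last bound in \eqref{eq:test} shows that the weight $J$ costs only $C\alpha\int_\Gamma z^2$.
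\end{proof}

\subsection{Proof of Proposition \ref{prop:sch}}

We cut $\Gamma$ into cells on which $V$ is almost constant, by a stopping rule in the spirit of Fefferman \cite{Fe}. Each cell contributes a bounded error, and the work lies in counting the cells that matter. Write $W=W_\Gamma(V)$.

\medskip\noindent\emph{Step 1: cells.} Triangulate $\Gamma$ smoothly and split each simplex barycentrically into $n+1$ cubes. Then $\Gamma$ is a finite union of sets $F_i([0,1]^n)$ with disjoint interiors, where each $F_i$ is a smooth chart on a neighbourhood of $[0,1]^n$. A \emph{cell} $Q$ of size $\ell$ is the image of a dyadic cube of side $\ell$.

Given a distortion close to $1$, there are a dyadic $\ell_0$ and finitely many parallelepipeds with the following property. Every cell of size $\ell\le\ell_0$ is bi-Lipschitz, with that distortion, to one of the parallelepipeds dilated by $\ell$. By scaling, Proposition \ref{prop:bulk} in dimension $n$ and \eqref{eq:weyl}, we may therefore fix $\ell_0$, with $A\ell_0^2\le1$, such that all these cells satisfy
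\begin{equation}\label{eq:cell}
\cP^N_Q(\lambda)\le(P(n)+\eta)W_Q(\lambda)+C,\qquad\cI_Q^D(\lambda)\ge(1-\eta)W_Q(\lambda)-C\qquad(\lambda\in\R).
\end{equation}
For $\lambda\le0$ both counts vanish.

Start with the cells of size $\ell_0$, and subdivide a cell dyadically as long as $\ell^2\osc_QV>1$. This ends in a finite partition of $\Gamma$. Define $\xi=1/\ell$ on each final cell of size $\ell$, and put
\[
G=\int_{\{V>-2\xi^2\}}\xi^n.
\]
For $x,y$ in the same final cell, $|V(y)\pm A-V(x)|\le2\xi^2$. In particular, at most $CG$ final cells contain a point where $V+A>0$. We also have
\[
\big|(V\pm2\xi^2)_+^{n/2}-V_+^{n/2}\big|\le\eta V_+^{n/2}+C\xi^n1_{\{V>-2\xi^2\}}.
\]
Use Neumann and Dirichlet bracketing, and apply \eqref{eq:cell} on those cells with $\lambda=\sup_QV+A$ and $\lambda=\inf_QV-A$ respectively. After renaming $\eta$, this yields
\[
\cP_\Gamma(V+A)\le(P(n)+\eta)W+CG,\qquad\cI_\Gamma(V-A)\ge(1-\eta)W-CG.
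\]
It remains to prove that, for every $\epsilon>0$,
\begin{equation}\label{eq:G}
G\le\epsilon W+C_\epsilon R.
\end{equation}

If $b$ is constant, then $\xi=1/\ell_0$ and \eqref{eq:G} is clear. In general, a final cell of size $\ell<\ell_0$ has a parent on which $\osc V>1/(4\ell^2)$. Taylor's formula in the chart then shows that, for each fixed $r\ge2$ and all $\beta\ge1$,
\begin{equation}\label{eq:taylor}
\xi(x)\le C\max\Big\{\beta^{1/(r+2)},\ \max_{1\le j<r}|\nabla^jV(x)|^{1/(j+2)}\Big\}.
\end{equation}

\medskip\noindent\emph{Step 2: non-degenerate maxima.} Let $Z$ be the finite set of global maxima of $b$. Put
\[
y=\beta^{1/4}\min\{1,\dist(\cdot,Z)\},\qquad X=\beta^{-1/2}\min\{(\max V)_+,\beta\}.
\]
Then $c\beta^{1/2}y^2\le\max V-V\le C\beta^{1/2}y^2$ and $|\nabla V|\le C\beta^{3/4}y$. With $r=2$, \eqref{eq:taylor} gives $\xi\le C\beta^{1/4}(1+y)^{1/3}$. Where $V>-2\xi^2$ we therefore have
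\[
cy^2\le\beta^{-1/2}(\max V)_++C(1+y)^{2/3}.
\]
Together with $y^2\le\beta^{1/2}$, this implies $y^2\le C(1+X)$. Consequently
\[
G\le C\beta^{-n/4}(1+X)^{n/2}\cdot\beta^{n/4}(1+X)^{n/6}=C(1+X)^{2n/3}.
\]
On the other hand, if $X>0$ then $V\ge\beta^{1/2}X/2$ on $\{y^2\le cX\}$, a set of measure at least $c\beta^{-n/4}X^{n/2}$. So $W\ge cX^n$, and \eqref{eq:G} holds with $R=1$.

\medskip\noindent\emph{Step 3: general $b$.} We work in one chart. Fix a finite set of unit vectors $e$ such that $|\nabla^jf|\le C\max_e|\partial_e^jf|$ for all smooth $f$ and $j\le5$. Put
\[
\xi_{j,e}=|\partial_e^jV|^{1/(j+2)},\qquad\xi_1=\max_e\xi_{1,e},\qquad\xi_*=\max\Big\{\beta^{1/8},\max_{2\le j\le5,\,e}\xi_{j,e}\Big\},
\]
and $\bar\xi=\max\{\xi_1,\xi_*\}$. With $r=6$, \eqref{eq:taylor} gives $\xi\le C\bar\xi$. For large $M$, the contribution of the chart to $G$ is thus at most
\begin{equation}\label{eq:split}
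CM^{-n/2}W+C\int_{\{|V|\le M\bar\xi^2\}}\bar\xi^n.
\end{equation}
Fix $M$ so that the first term is a small multiple of $\epsilon W$. We split the integral according to whether $\xi_*\ge\delta\xi_1$ or $\xi_*<\delta\xi_1$, for a small $\delta$ to be chosen.

\medskip\noindent\emph{Claim 1.} The part where $\xi_*\ge\delta\xi_1$ is at most $C_{M,\delta}\,\beta^{(n-1)/4}$.

\medskip
Here $\bar\xi\le\xi_*/\delta$. The points where $\xi_*=\beta^{1/8}$ contribute $O(\beta^{n/8})$, and $n/8\le(n-1)/4$ because $n\ge2$. By Fubini's theorem it is now enough to prove that
\begin{equation}\label{eq:line}
\int_{I\cap\{|V|\le M'\xi_{j,e}^2\}}\xi_{j,e}^n\le C\beta^{(n-1)/4}
\end{equation}
for $2\le j\le5$, $M'=M/\delta^2$, and every segment $I\subset[0,1]^n$ parallel to $e$.

Let $f=\partial_e^jb$ and $0<\tau\le C$. Cut $I$ into $O(\tau^{-1/8})$ pieces, on each of which $f$ is within $\tau/4$ of a polynomial $g$ of degree at most $7$. On each piece the set $\{|g|\ge3\tau/4\}$ has a bounded number of components. So $\{|f|\ge\tau\}$ is covered by $O(\tau^{-1/8})$ intervals on which $|f|\ge\tau/2$.

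We use the sublevel set estimate \cite{CCW}: if $|V^{(j)}|\ge\Lambda$ on an interval, then the part of it where $|V|\le s$ has measure at most $C_j(s/\Lambda)^{1/j}$. Taking $\Lambda=\beta\tau/2$ and $s=M'(2\beta\tau)^{2/(j+2)}$ gives measure at most $C(\beta\tau)^{-1/(j+2)}$ in each of our intervals. The set $\{\tau\le|f|<2\tau\}$ therefore contributes at most
\[
C\tau^{-1/8}(\beta\tau)^{(n-1)/(j+2)}
\]
to \eqref{eq:line}. Since $(n-1)/(j+2)\ge1/7$, the sum over dyadic $\tau\le C$ converges. It is at most $C\beta^{(n-1)/(j+2)}\le C\beta^{(n-1)/4}$, which proves Claim 1.

\medskip\noindent\emph{Claim 2.} If $\delta$ is small in terms of $M$, the part where $\xi_*<\delta\xi_1$ is at most $CM\delta^2W$.

\medskip
Let $S_e$ be the subset of this part on which $\xi_1=\xi_{1,e}$. We work on a line parallel to $e$. For $x\in S_e$ put $v=\xi_1(x)$, and let $I_x$ be the open interval with centre $x$ and radius $1/(\delta v)$. This radius is less than $\beta^{-1/8}$, so $I_x$ stays in the chart when $\beta$ is large. We have $|V^{(j)}(x)|\le(\delta v)^{j+2}$ for $2\le j\le5$, and $|V^{(6)}|\le C\beta\le C(\delta v)^8$ on $I_x$. Taylor's formula gives $|V'-V'(x)|\le C(\delta v)^3$ on $I_x$. Hence $V$ is monotone there, with $v^3/2\le|V'|\le2v^3$.

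On $S_e\cap I_x$ it follows that $\bar\xi\le2v$ and $|V|\le4Mv^2$. So this set has length at most $16M/v$, and
\[
\int_{S_e\cap I_x}\bar\xi^n\le CMv^{n-1}.
\]
Moreover $|V(x)|\le Mv^2$. If $\delta\le1/(8M)$, then $V\ge v^2/(8\delta)$ on one of the two outer quarters of $I_x$, and so
\[
\int_{I_x}V_+^{n/2}\ge c\,\delta^{-1-n/2}v^{n-1}\ge c\,\delta^{-2}v^{n-1}.
\]
Any compact subset of $S_e$ on our line is covered by finitely many intervals $I_x$, with no point in more than two of them. Summing over these intervals, and then integrating over the lines and summing over $e$, proves Claim 2.

Choose $\delta$ so that $M\delta^2$ is a small multiple of $\epsilon$. Then \eqref{eq:split} and the two claims give \eqref{eq:G} with $R=\beta^{(n-1)/4}$. \qed

\section{Nodal counts for the Robin problem on a solid torus}\label{sec:ex}

We begin with the spherical harmonics that will be used. On $S^1$ there are $2m-1$ independent harmonics of degree less than $m$, and $\cos m\vartheta$ has $2m$ nodal domains. On $S^2$ there are $m^2$ of them. The standard real harmonic of degree $m$ and order $j=\lceil m/2\rceil$ has $2j(m-j+1)\ge(m^2+1)/2$ nodal domains.

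We also use the harmonic approximation \cite{HSj}. Suppose that a smooth function $b$ on a compact manifold has a single global maximum, which is interior and non-degenerate. Then the $j$th eigenvalue of $\Delta+\beta(\max b-b)$ is $(e_j+o(1))\sqrt\beta$ as $\beta\to\infty$. Here $0<e_1<e_2\le\cdots$ are the eigenvalues of the harmonic oscillator at the maximum. If there is a boundary, this holds for both Dirichlet and Neumann conditions.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $\sigma=-\alpha$ and $r=|x|$. The cross-section $\B=\{(r-2)^2+|y|^2<1\}$ is a unit ball of dimension $d-l+1\ge2$. Separate variables as $u=r^{-(l-1)/2}w(r,y)Y(x/r)$, with $Y$ a spherical harmonic of degree $m$. The problem for $w$ is the eigenvalue problem for
\[
\Delta_\B^{R,\,h-\alpha}+\frac{m(m+l-2)+(l-1)(l-3)/4}{r^2},\qquad h=-\frac{(l-1)(r-2)}{2r}.
\]
Denote its eigenvalues by $\Lambda_j(m)$. They increase strictly with $m$. Since $r>1$, we have $\Lambda_1(m)\le\Lambda_1(0)+m(m+l-2)$.

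We claim that $\Lambda_2(0)-\Lambda_1(0)\ge c\sqrt\alpha$ for large $\alpha$. For $m=0$ the potential is bounded, so it suffices to prove this for $\Delta_\B^{R,h-\alpha}$. On $\partial\B$ the function $b=K-2h$ equals a constant minus $2(l-1)/r$. It has a single, non-degenerate maximum, at $r=3$. Apply Proposition \ref{prop:red} to $\B$, with $\#=\cI$ and
\[
\mu=-\alpha^2-\alpha\max b+\zeta\sqrt\alpha,\qquad\text{so that}\quad V=\zeta\sqrt\alpha-\alpha(\max b-b).
\]
The interior terms vanish. By the harmonic approximation, for fixed $\zeta$ and large $\alpha$ there is at least one eigenvalue below $\mu$ if $\zeta>e_1/\sqrt\theta$, and at most one if $\zeta<e_2\sqrt\theta$. Choosing $\theta>e_1/e_2$ proves the claim.

Now let $m\ge1$ and $m(m+l-2)<c\sqrt\alpha$. Then $\Lambda_1(m)<\Lambda_2(0)$. So the eigenvalues of the solid torus below $\Lambda_1(m)$ are exactly $\Lambda_1(0),\dots,\Lambda_1(m-1)$, with the multiplicities of the spherical harmonics. Thus $\Lambda_1(m)=\mu_k(\sigma)$, with $k=2m$ if $l=2$ and $k=m^2+1$ if $l=3$. The corresponding $w$ is positive, so $u$ has as many nodal domains as $Y$. The harmonics described above give (i) and (ii).
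\end{proof}

\begin{remark}
On the unit ball with parameter $\sigma=-m$, the homogeneous harmonic polynomials of degree $m$ are eigenfunctions with eigenvalue $0$. The number of negative eigenvalues is the number of independent spherical harmonics of lower degree. For the disk this gives $N_{2m}(-m)=2m$. So in the plane \eqref{eq:main} cannot hold on all smooth domains with $\Theta<1$ and $p<1$. For $d=3$ it gives $N_k(-m)\ge k/2$ at $k=m^2+1$. As $1/2>\gamma(3)$, the constant in Theorem \ref{thm:main}(d) must exceed the one valid for fixed $h$.
\end{remark}

Finally, consider the flat cylinder $(\R/\mathbb Z)^{d-1}\times(0,1)$. The proof of Theorem \ref{thm:main}(b) applies to it as well: for Proposition \ref{prop:bulk} and \eqref{eq:weyl}, cut it open to a cube. There the exponent $(d-1)/2$ cannot be lowered if $C$ is to depend on $h$ only through $\|h\|_\infty$.

\begin{proposition}
On the flat cylinder there are $M>0$ and smooth functions $h_m$ with $|h_m|\le1$ such that $N_k(h_m-Mm^2)=k$ for $k=m^{d-1}$ and all large even $m$.
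\end{proposition}

\begin{proof}
Let $g(s)=\prod_{i=1}^n\sin^2(\pi s_i)$. Put $h_m(s)=-g(ms)$ on the face $t=0$ and $h_m=0$ on the face $t=1$. Let $\lambda_1^D$ be the first Dirichlet eigenvalue and $\lambda_2^N$ the second Neumann eigenvalue of $\Delta-2Mg$ on $(0,1)^n$. By the harmonic approximation we can fix $M$ and $\zeta$ with $\lambda_1^D<\zeta<\min\{0,\lambda_2^N\}$. Put $\alpha=Mm^2$, $\mu=-\alpha^2+\zeta m^2$ and $a(s)=\alpha+g(ms)$. Then
\[
\mu+a^2=m^2\big(\zeta+2Mg(ms)\big)+O(1).
\]

Divide the cylinder into $m^n$ columns, congruent to $(0,1/m)^n\times(0,1)$, and let $T=\alpha^{-1+1/(2d)}$. With Dirichlet conditions on its sides, a column has an eigenvalue below $\mu$ for large $m$. This follows from the test functions $z(s)\varphi_{a(s)}(t)$ and \eqref{eq:test}. With Neumann conditions on its sides, it has at most one. To see this, cut it at $t=T$ and $t=1-T$. The two upper pieces have no spectrum below $-\alpha^2-1$. On the lowest piece apply Lemma \ref{lem:fibre}, with $\rho$ close to $1$ and $B=O(Tm)=o(m)$.

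By Neumann bracketing, the cylinder has at most $m^n$ eigenvalues below $\mu$. Odd reflection of the Dirichlet ground state of a column gives an eigenfunction with $m^n$ nodal domains and eigenvalue below $\mu$. By Courant's theorem its index is exactly $m^n$.
\end{proof}

\end{document}
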